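\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\psum}{\sideset{}{^*}\sum_v}

\begin{document}
\title{The Simonovits--S\'os Conjecture Holds for All Graphs at All but
Finitely Many Rational Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph on at least four vertices. Simonovits and S\'os conjectured
that if every vertex subset of a graph $G$ contains about as many induced
copies of $H$ as it would in $G(n,p)$, then $G$ is quasi-random. They proved
this for regular $H$. Shapira and Yuster reached the same conclusion for every
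$H$ from a stronger hypothesis, which prescribes the location of each vertex
of a copy.

We prove that there is an absolute constant $b_0$ such that the conjecture
holds, for {\bf all} graphs $H$ at once, at every rational density $p$ whose
denominator is at least $b_0$. Some restriction on $p$ is necessary. The proof
is arithmetic. A counterexample produces an algebraic number that is very close
to $1$ at the primes dividing the denominator of $p$, and an extremal result
on cuts shows that the height of this number is too small to allow that.
\end{abstract}

\section{Introduction}\label{SecIntro}

\subsection{Background and basic definitions}

Write $e(U)$ for the number of edges inside a vertex set $U$, and
$x=y\pm\epsilon$ for $|x-y|\le\epsilon$. An $n$-vertex graph is {\em
$(p,\zeta)$-quasi-random} if $e(U)=\frac12p|U|^2\pm\zeta n^2$ for every $U$.
Thomason \cite{T} and Chung, Graham and Wilson \cite{CGW} found that many
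other features of $G(n,p)$ are equivalent to this one. Since then, a basic task
of the theory has been to decide which statistics of a graph guarantee that it
is quasi-random. The statistic studied here is the number of induced copies of
one fixed graph.

Throughout, $H$ is a graph on $[h]=\{1,\ldots,h\}$ with $m$ edges and degrees
$d_1,\ldots,d_h$, and $N=\binom h2$. For $U\subseteq V(G)$, let $H^*[U]$ be the
number of labeled induced copies of $H$ inside $U$. In $G(n,p)$ this is about
$\delta_H(p)|U|^h$, where
\[
\delta_H(x)=x^m(1-x)^{N-m}.
\]
For $0<p<1$, the equation $\delta_H(x)=\delta_H(p)$ has at most one root in
$(0,1)$ other than $p$. We denote it by $\overline p$, and put $\overline p=p$
if there is none. Induced copies of $H$ cannot distinguish $G(n,p)$ from
$G(n,\overline p)$, so the following is the most one can ask for.

\begin{definition}\label{DefForcing}
The graph $H$ is {\em forcing at $p$} if for every $\zeta>0$ there are
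$\epsilon>0$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with
\begin{equation}\label{hereditary}
H^*[U]=\delta_H(p)|U|^h\pm\epsilon n^h\qquad\mbox{for all }U\subseteq V(G)
\end{equation}
is $(p,\zeta)$-quasi-random or $(\overline p,\zeta)$-quasi-random.
\end{definition}

This is the property called $\mathsf{HI}(p)$ by Janson \cite{J}.

\subsection{Quasi-randomness and induced copies of a single graph}

For copies that need not be induced, the picture is complete. Simonovits and
S\'os \cite{SSnind} showed that the analogue of (\ref{hereditary}) forces
quasi-randomness whenever $H$ has an edge. Conlon, Fox and Sudakov \cite{CFS}
made the dependence between the errors polynomial, and Yue \cite{Y} recently
made it linear. Wang, Wang and Yue \cite{WWY} settled the related conjecture
of Janson and S\'os on counts across balanced partitions.

Induced copies are harder, as their number is not monotone in the edge set.
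Simonovits and S\'os \cite{SSind} proved that regular graphs are forcing at
every $p$, showed that the $3$-vertex path is not, and proposed the following.

\begin{conjecture}[Simonovits and S\'os \cite{SSind}]\label{ConjSS}
Every graph on at least four vertices is forcing at every $p\in(0,1)$.
\end{conjecture}

Janson \cite{J} studied the conjecture with graph limits, and noted that the
obstacle is an algebraic problem. Its analogue for tournaments is false
\cite{BLSS}. The closest result that applies to every graph $H$ is the
following.

\begin{theo}[Shapira and Yuster \cite{SY}]\label{theoSY}
Let $h\ge2$. Suppose that for all disjoint sets $U_1,\ldots,U_h\subseteq V(G)$
of equal size, the number of induced copies of $H$ having vertex $i$ in $U_i$
for each $i$ is $\delta_H(p)|U_1|^h+o(n^h)$. Then $G$ is $p$-quasi-random or
$\overline p$-quasi-random.
\end{theo}

This hypothesis controls each of the $h!$ ways of assigning the vertices of $H$
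to the sets. Condition (\ref{hereditary}) is equivalent to controlling only
the sum of these $h!$ counts. Shapira and Yuster left open whether the sum is
enough.

\subsection{The main result}

We show that the sum is enough, for every graph in Conjecture \ref{ConjSS},
once a finite set of rational densities is removed.

\begin{theo}[Main result]\label{theomain}
There is an absolute constant $b_0$ with the following property. If
$p\in(0,1)$ is a rational number whose denominator in lowest terms is at least
$b_0$, then every graph on at least four vertices is forcing at $p$.
\end{theo}

The point is that $b_0$ does not depend on $H$. At each of these densities the
conjecture holds in full, with no assumption on the order of $H$, its parity,
or the edges of $H$.

Two examples, checked at the end of Section \ref{SecMain}, show the limits of
such a statement. The $3$-vertex path fails to be forcing on a whole interval
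of densities, so four vertices are needed. Also, the union of a $4$-cycle and
an isolated vertex fails to be forcing at a density $p\approx0.370$, so
Conjecture \ref{ConjSS} cannot hold without some restriction on $p$. We have
not estimated $b_0$, and our proof does not decide the conjecture at the
remaining rational densities, which may include $1/2$.

\subsection{Overview of the paper}

As in \cite{SSind,J}, we first reduce to graphs $G$ with two vertex classes.
This gives a system of polynomial equations in two unknowns $z$ and $w$. We do
not try to solve it over the reals. Instead we use the fact that its solutions
are algebraic, and examine it at every place of a number field.

Let $b$ be the denominator of $p$. Our Key Lemma says, roughly, that
$w\equiv-1\pmod b$. It follows that a certain algebraic number $\Theta$ is
congruent to $1$ modulo roughly $b^2$. So either $\Theta=1$, or the height of
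$\Theta$ is at least $(2-o(1))\log b$. On the other hand, we bound this height
from above in terms of the spread of the cuts of $H$. The easy fact that two
bisections differ in density by at most about $1/2$ would give at best
$(2+o(1))\log b$, which just fails. We therefore prove that in every large
graph, the cuts of some fixed size have densities in an interval of length
$1/2-\eta$. This forces $\Theta=1$, and a second use of the product formula
excludes that case.

Section \ref{SecMain} states the lemmas, deduces Theorem \ref{theomain}, and
proves the combinatorial lemmas. Section \ref{SecKey} proves the Key Lemma and
its companion.

\section{Proof of Main Result}\label{SecMain}

\subsection{The Key Lemma}

For $A\subseteq[h]$, let $c(A)$ be the number of edges of $H$ with exactly one
end in $A$.

\begin{definition}
A {\em solution} for $H$ is a triple $(u,z,w)$ of real numbers such that
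$0<u<1$, $z>0$, $z\ne1$, $w=uz+1-u$, and
\begin{equation}\label{system}
\sum_{|A|=k}z^{c(A)}=\binom hk w^{k(h-k)}\qquad\mbox{for }0\le k\le h.
\end{equation}
\end{definition}

In a solution, $w$ lies strictly between $1$ and $z$. If $(u,z,w)$ is a
solution for $H$, then $(1-u,1/z,w/z)$ is a solution for the complement of $H$.
The first two lemmas are preparatory.

\begin{lemma}\label{reduction}
If $h\ge4$ and $H$ is not forcing at $p$, then $H$ has a solution with
$u\in\{p,\overline p\}$.
\end{lemma}

\begin{lemma}\label{finite}
A graph with $h\ge4$ has only finitely many solutions, and their coordinates
are algebraic numbers.
\end{lemma}

For a prime $\ell$, an {\em $\ell$-adic valuation} is an additive valuation $v$
on the number field $\mathbb Q(u,z)$ normalized by $v(\ell)=1$. Put
\[
\tau=\frac{\log_2h}{\lfloor h/2\rfloor},
\]
and note that $\tau\to0$ as $h\to\infty$.

\begin{lemma}[The Key Lemma]\label{key}
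Let $(u,z,w)$ be a solution for $H$, and suppose that $\tau<1/4$. Let $v$ be an
$\ell$-adic valuation with $v(u)=-e$, where $e$ is an integer and
$\ell^e\ge5$. Then
\[
v(z-1)\ge e\qquad\mbox{and}\qquad v(w+1)\ge e-\frac1{\ell-1}-2\tau .
\]
\end{lemma}

Its companion deals with one special type of solution.

\begin{lemma}\label{minusone}
Let $h\ge4$ and let $(u,z,w)$ be a solution for $H$ with $z=w^2$. If $\ell$ is
odd, then every $\ell$-adic valuation satisfies $v(z+1)\le4v(h)/(h-2)$.
\end{lemma}

The last ingredient is the result on cuts.

\begin{lemma}\label{cuts}
There are $\eta>0$ and $h_0$ such that for every graph $H$ on $h\ge h_0$
vertices, some integer $1\le k\le h/2$ satisfies
\[
\max_{|A|=k}c(A)-\min_{|A|=k}c(A)\le\left(\frac12-\eta\right)k(h-k).
\]
\end{lemma}

\subsection{Heights}

We recall some standard facts; see \cite[Chapter 1]{BG}. The {\em places} of a
number field $F$ are of two kinds. A finite place is an $\ell$-adic valuation
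$v$, and has $|x|_v=\ell^{-v(x)}$. An infinite place has $|x|_v$ equal to the
modulus of $x$ under an embedding of $F$ into $\mathbb C$. We write $\sum^*_v$
for the sum over all places, in which $v$ has weight
$[F_v:\mathbb Q_v]/[F:\mathbb Q]$. The places above any one prime have total
weight $1$, and so do the infinite places. The {\em product formula} says that
\[
\psum\log|x|_v=0\qquad\mbox{for }x\ne0 .
\]
Let $\log^+t=\max(\log t,0)$ and $\log^-t=\max(-\log t,0)$. The {\em height} of
$x$ is $\hgt(x)=\sum^*_v\log^+|x|_v$. By the product formula, for $x,y\neq0$,
\begin{equation}\label{heightfacts}
\hgt(x)=\psum\log^-|x|_v,\qquad
\hgt(x/y)=\psum\log\max(|x|_v,|y|_v).
\end{equation}
We use Liouville's inequality in the following form.

\begin{lemma}\label{liouville}
Let $\kappa\in\{1,-1\}$ and $x\ne\kappa$. Suppose that for each prime $\ell$ in
a finite set $S$, all $\ell$-adic valuations satisfy $v(x-\kappa)\ge e_\ell$.
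Then $\hgt(x)\ge\sum_{\ell\in S}e_\ell\log\ell-\log2$.
\end{lemma}

\paragraph{Proof:} By (\ref{heightfacts}),
$\hgt(x-\kappa)\ge\sum_{\ell\in S}e_\ell\log\ell$. The triangle inequality gives
$\hgt(x-\kappa)\le\hgt(x)+\log2$. \qed

\subsection{Proof of Theorem \ref{theomain}}

Suppose the theorem is false. Then there is a sequence of pairs $(H,p)$ in
which $h\ge4$, the graph $H$ is not forcing at $p$, and $p$ is rational with
denominator $b\to\infty$. For each pair, Lemma \ref{reduction} gives a solution
$(u,z,w)$ with
\begin{equation}\label{conjugate}
u^m(1-u)^{N-m}=\delta_H(p).
\end{equation}
Given $H$ and $u$, there are at most two choices for $p$. So by Lemma
\ref{finite}, each graph occurs only finitely often, and therefore
$h\to\infty$. Asymptotic notation refers to this sequence, and implied
constants are absolute. We work in the number field $\mathbb Q(u,z)$ and put
\[
L=\log b,\qquad \theta=\hgt(z),\qquad \Theta=\frac{zu^2}{(1-u)^2}.
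\]
Since $uz=w-1+u$, we have
\begin{equation}\label{thetaminusone}
\Theta-1=\frac{u(w+1)-1}{(1-u)^2}.
\end{equation}

The number $u$ may be irrational, but it has the same denominator as $p$.

\begin{claim}\label{sizeu}
Let $v$ be an $\ell$-adic valuation. If $\ell\nmid b$, then $v(u)\ge0$. If
$\ell\mid b$, then $v(u)=v(1-u)=-v(b)$. At every infinite place, both $|u|_v$
and $|1-u|_v$ are at most $2$.
\end{claim}

\paragraph{Proof:} If $v(x)\ge0$, then $v(\delta_H(x))\ge0$. If $v(x)<0$, then
$v(1-x)=v(x)$ and $v(\delta_H(x))=Nv(x)$. Applying this to $x=p$ and $x=u$ in
(\ref{conjugate}) gives the first two assertions. At an infinite place,
(\ref{conjugate}) shows that one of $|u|_v,|1-u|_v$ is at most $1$, so the other
is at most $2$. \qed

\bigskip

We first obtain lower bounds on heights from the Key Lemma.

\begin{claim}\label{lower}
Both $\hgt(w)$ and $\hgt(w/z)$ are at least $L-o(L)$. If $\Theta\ne1$, then
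$\hgt(\Theta)\ge2L-o(L)$.
\end{claim}

\paragraph{Proof:} Let $e_\ell$ be the exponent of $\ell$ in $b$, and let $S$ be
the set of primes with $\ell^{e_\ell}\ge5$. For $\ell\in S$, put
$e'_\ell=e_\ell-\frac1{\ell-1}-2\tau$. We have
$\sum_{\ell\in S}e_\ell\log\ell\ge L-\log12$. Also
$\sum_{\ell\mid b}\frac{\log\ell}{\ell-1}=o(L)$, since for any fixed $T$ the
primes up to $T$ contribute a constant, and the others contribute at most
$L/T$. As $\tau\to0$, it follows that
\[
\sum_{\ell\in S}e'_\ell\log\ell=L-o(L).
\]
Let $v$ be an $\ell$-adic valuation with $\ell\in S$. By Claim \ref{sizeu} and
Lemma \ref{key}, we have $v(z-1)\ge e_\ell$ and $v(w+1)\ge e'_\ell$. Hence
$v(z)=0$ and
\[
v(w/z+1)=v\bigl((w+1)+(z-1)\bigr)\ge e'_\ell .
\]
The numerator in (\ref{thetaminusone}) has valuation at least
$e'_\ell-e_\ell$, and the denominator has valuation $-2e_\ell$. So
$v(\Theta-1)\ge e_\ell+e'_\ell$. Neither $w$ nor $w/z$ equals $-1$, as both are
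positive. Now apply Lemma \ref{liouville} to $w$, $w/z$ and $\Theta$. \qed

\bigskip

For the upper bounds, fix $k$ as in Lemma \ref{cuts} and put $K=k(h-k)$. Let
$\alpha K$ and $\beta K$ be the least and the greatest value of $c(A)$ with
$|A|=k$. Then
\begin{equation}\label{gap}
0\le\alpha\le\beta\le1,\qquad \beta-\alpha\le\frac12-\eta .
\end{equation}

\begin{claim}\label{upper}
The following inequalities hold:
\begin{align}
&\hgt(w)\le\beta\theta+1, && \hgt(w/z)\le(1-\alpha)\theta+1,\label{up1}\\
&(1-\beta)\theta\le L+3, && \alpha\theta\le L+3,\label{up2}
\end{align}
\begin{equation}\label{up3}
\hgt(\Theta)\le2L+6+\bigl(\max(2\beta-1,0)-\min(2\alpha,1)\bigr)\theta .
\end{equation}
\end{claim}

\paragraph{Proof:} For an infinite place put $E_v=1$ and $R_v=4$. For a finite
place put $E_v=|\binom hk|_v^{-1/K}$ and $R_v=E_v/|b|_v$. Then $E_v\ge1$, and
\[
\psum\log E_v=\frac1K\log\binom hk\le\frac{2\log h}{h}\le1,\qquad
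\psum\log R_v\le L+3 .
\]
Apply the triangle inequality to (\ref{system}), using its ultrametric form at
the finite places. This gives, at every place,
\begin{equation}\label{tropical}
|w|_v\le E_v\max\bigl(|z|_v^{\alpha},|z|_v^{\beta}\bigr).
\end{equation}
Hence $\log^+|w|_v\le\log E_v+\beta\log^+|z|_v$ and
$\log^+|w/z|_v\le\log E_v+(1-\alpha)\log^-|z|_v$. Summing over $v$ proves
(\ref{up1}).

By Claim \ref{sizeu}, both $|u|_v$ and $|1-u|_v$ are at most $1/|b|_v$ at finite
places, and at most $2$ at infinite places. If $|z|_v\ge1$, then the identity
$uz=w-(1-u)$ and (\ref{tropical}) give $|uz|_v\le R_v|z|_v^\beta$. If
$|z|_v\le1$, then $1-u=w-uz$ gives $|1-u|_v\le R_v|z|_v^\alpha$. So at every
place,
\begin{equation}\label{localu}
\log|u|_v\le\log R_v-(1-\beta)\log^+|z|_v,\qquad
\log|1-u|_v\le\log R_v-\alpha\log^-|z|_v .
\end{equation}
Summing and using the product formula for $u$ and for $1-u$ proves (\ref{up2}).
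Finally, by considering $|z|_v\ge1$ and $|z|_v<1$ separately, we get from
(\ref{localu}) that
\begin{multline*}
\log\max\bigl(|zu^2|_v,|1-u|_v^2\bigr)\\
\le2\log R_v+\max(2\beta-1,0)\log^+|z|_v-\min(2\alpha,1)\log^-|z|_v .
\end{multline*}
Summing and using (\ref{heightfacts}) proves (\ref{up3}). \qed

\bigskip

We now compare the two claims. By Claim \ref{lower} and (\ref{up1}), both
$\beta\theta$ and $(1-\alpha)\theta$ are at least $L-o(L)$. In particular
$\theta\ge L-o(L)$. Together with (\ref{up2}), this gives
$(1-\beta)\theta\le\beta\theta+o(\theta)$ and
$\alpha\theta\le(1-\alpha)\theta+o(\theta)$. Therefore
\[
\beta\ge\frac12-o(1),\qquad \alpha\le\frac12+o(1).
\]
So the coefficient of $\theta$ in (\ref{up3}) is $2(\beta-\alpha)-1+o(1)$, which
is at most $-2\eta+o(1)$ by (\ref{gap}). We conclude that
\[
\hgt(\Theta)\le(2-2\eta+o(1))L .
\]
By Claim \ref{lower}, it follows that $\Theta=1$ for all but finitely many
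members of the sequence.

It remains to exclude $\Theta=1$. In this case (\ref{thetaminusone}) gives
$w=(1-u)/u$, and so $z=w^2$. Consider (\ref{system}) for sets of size
$\lfloor h/2\rfloor$, whose cuts consist of $K'=\lfloor h^2/4\rfloor\ge N/2$
pairs. It says that the average of $z^{c(A)}$ is $z^{K'/2}$. As $z>0$ and
$z\ne1$, some such cut has at least $K'/2$ edges, and some such cut has at least
$K'/2$ non-edges. Hence $q=m/N$ lies in $[1/4,3/4]$. By (\ref{conjugate}), at
every infinite place we have
\begin{equation}\label{lemniscate}
\min(|u|_v,|1-u|_v)\le\delta_H(p)^{1/N}\le q^q(1-q)^{1-q}<0.57 .
\end{equation}
We apply the product formula to the positive number
\[
y=2u^2-2u+1=u^2(1+z).
\]
There are three kinds of places.
\begin{itemize}
\item The roots $(1\pm i)/2$ of $2x^2-2x+1$ are at distance more than $0.7$ from
both $0$ and $1$. So by (\ref{lemniscate}), $|y|_v\ge2\cdot0.13^2>1/30$ at every
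infinite place.
\item If $v$ is $\ell$-adic and $\ell\mid b$, then $v(y)=v(2)-2v(b)$ by Claim
\ref{sizeu}. These places contribute at least $2L-\log2$ to
$\sum_v^*\log|y|_v$.
\item If $v$ is $\ell$-adic and $\ell\nmid b$, then $v(u)\ge0$. Suppose
$v(y)>0$. Since $y=1+2u(u-1)$, the prime $\ell$ is odd and $v(u)=0$. So
$v(y)=v(z+1)\le4v(h)/(h-2)$ by Lemma \ref{minusone}. These places contribute
at least $-4\log h/(h-2)$.
\end{itemize}
Altogether,
\[
0=\psum\log|y|_v\ge2L-\log60-\frac{4\log h}{h-2}.
\]
This is impossible for large $L$, and the proof is complete. \qed

\subsection{Proofs of additional lemmas}

We begin with the lemma on cuts.

\paragraph{Proof of Lemma \ref{cuts}:} Suppose the lemma fails. Then there are
graphs with $h\to\infty$ in which, for each $s\in\{2,\frac43,\frac14\}$, two
sets $A_s,B_s$ of size $k=\lfloor sh/4\rfloor$ satisfy
$c(A_s)-c(B_s)\ge(\frac12-o(1))k(h-k)$. These six sets split the vertices into at
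most $64$ classes. Give each vertex measure $4/h$, and pass to a subsequence
along which the measures of the classes and the edge densities between them
converge. Replace each class by an interval, and each density $d$ by $2d-1$.
We obtain a symmetric step function $f:[0,4]^2\to[-1,1]$ and sets $A_s,B_s$ of
measure $s$ such that
\begin{equation}\label{limitcuts}
c_f(A_s)-c_f(B_s)\ge s(4-s),\qquad\mbox{where }c_f(A)=\int_{A\times A^c}f .
\end{equation}
From now on $|\cdot|$ denotes measure, and null sets are ignored.

A pair is cut by exactly one of $A$ and $B$ if and only if it is cut by
$A\triangle B$. So the pairs inside a set $Z$ contribute at most
\begin{equation}\label{symdiff}
\Delta_Z(|Z|-\Delta_Z),\qquad\mbox{where }\Delta_Z=|(A\triangle B)\cap Z|,
\end{equation}
to $c_f(A)-c_f(B)$. If equality holds, then inside $Z$ we have $f=1$ on the
pairs cut by $A$ only, and $f=-1$ on the pairs cut by $B$ only.

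\medskip\noindent{\em The case $s=2$.} With $Z=[0,4]$, the bound (\ref{symdiff})
is at most $4$, so (\ref{limitcuts}) forces equality. Thus the sets
\[
P_1=A_2\cap B_2,\quad P_2=A_2\setminus B_2,\quad P_3=B_2\setminus A_2,\quad
P_4=(A_2\cup B_2)^c
\]
have measure $1$. Moreover $f=1$ on $P_1\times P_3$ and $P_2\times P_4$, while
$f=-1$ on $P_1\times P_2$ and $P_3\times P_4$. This determines $f$ between
$X=P_1\cup P_4$ and $Y=P_2\cup P_3$.

Now let $A=A_s$ and $B=B_s$ for either remaining value of $s$, and put
$a_i=|A\cap P_i|$ and $b_i=|B\cap P_i|$. The pairs between $P_i$ and $P_j$ cut
by $A$ have measure $a_i+a_j-2a_ia_j$. So the pairs between $X$ and $Y$
contribute $2(a_1-a_4)(a_2-a_3)$ to $c_f(A)$. Using (\ref{symdiff}) for $X$ and
for $Y$, we get
\begin{multline}\label{maincut}
s(4-s)\le2(a_1-a_4)(a_2-a_3)-2(b_1-b_4)(b_2-b_3)\\
+\Delta_X(2-\Delta_X)+\Delta_Y(2-\Delta_Y).
\end{multline}
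Put $U=|a_1-a_4|+|a_2-a_3|$ and $V=|b_1-b_4|+|b_2-b_3|$, so that $U,V\le s$. The
first two terms on the right of (\ref{maincut}) add up to at most
$(U^2+V^2)/2$. If they add up to $s^2$, then
\begin{itemize}
\item[$(*)$] $A$ has measure $s/2$ in each of $P_1,P_2$ or in each of $P_3,P_4$,
and $B$ has measure $s/2$ in each of $P_1,P_3$ or in each of $P_2,P_4$.
\end{itemize}

\medskip\noindent{\em The case $s=\frac14$.} Since $\Delta_X+\Delta_Y\le2s$, the
last two terms of (\ref{maincut}) add up to at most $2s(2-s)$. As
$s^2+2s(2-s)=s(4-s)$, equality holds everywhere. So $(*)$ holds, and $A$ and
$B$ are disjoint. For $Z=X$ and for $Z=Y$, the equality case of (\ref{symdiff})
gives $f=1$ between $A\cap Z$ and $Z\setminus(A\cup B)$. Thus:
\begin{itemize}
\item[$(**)$] for each $Z\in\{X,Y\}$, there is a set of points $x\in Z$ of measure
$\frac18$ for which $|\{y\in Z:f(x,y)\ne1\}|\le\frac14$.
\end{itemize}

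\medskip\noindent{\em The case $s=\frac43$.} We first observe that
\[
|1-\Delta_X|\ge|a_1-a_4|+|b_1-b_4|-1 .
\]
Indeed, complementing $A$ or $B$ within $X$ changes neither side, so we may
assume $a_1\ge a_4$ and $b_1\ge b_4$. Then $A\cap X$ and $B\cap X$ differ from
$P_1$ in sets of measure $1-a_1+a_4$ and $1-b_1+b_4$, and the inequality is the
triangle inequality. The corresponding inequality holds for $Y$. Since
$\Delta(2-\Delta)=1-(1-\Delta)^2$, the right side of (\ref{maincut}) is at most
\[
\frac{U^2+V^2}2+2-\frac{\max(U+V-2,0)^2}{2}.
\]
This is strictly increasing in each of $U,V\in[0,\frac43]$. At $U=V=\frac43$ it
equals $\frac{32}9=s(4-s)$. So again equality holds everywhere. In particular
$(*)$ holds, and $|1-\Delta_X|=|1-\Delta_Y|=\frac13$.

By $(*)$, some $P_i$ meets both $A$ and $B$. Let $Z\in\{X,Y\}$ contain it. Then
$A\cap Z$ and $B\cap Z$ are subsets of $P_i$ of measure $\frac23$, so
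$\Delta_Z\le\frac23$, and hence $\Delta_Z=\frac23$. Therefore $A$ and $B$ divide
$Z$ into four cells, of measures $\frac13,\frac13,\frac13$ and $1$. For every
$x\in Z$, one of these cells consists of points $y$ such that $\{x,y\}$ is cut
by $B$ only, and then $f(x,y)=-1$. As $\frac13>\frac14$, this contradicts
$(**)$. \qed

\bigskip

The two remaining lemmas use the following observation.

\begin{claim}\label{power}
If $h\ge4$ and $0<i<h$, then $(i/h)^{2h-4}$ is not the $(h-1)$-st power of a
rational number.
\end{claim}

\paragraph{Proof:} Let $\ell$ be a prime with exponent $e\ge1$ in the reduced
denominator of $i/h$, so $\ell^e\mid h$. If the claim fails, then $h-1$ divides
$(2h-4)e$, and hence divides $2e$. For even $h$ this gives $2^{h-1}\le h$, and
for odd $h$ it gives $3^{(h-1)/2}\le h$. Both are false for $h\ge4$. \qed

\paragraph{Proof of Lemma \ref{finite}:} Let
$Z_k(x)=\binom hk^{-1}\sum_{|A|=k}x^{c(A)}$. If $H$ is complete or empty, the
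equation for $k=1$ gives $w=z$ or $w=1$, so there is no solution. Otherwise we
note that every solution satisfies $Z_1(z)^{2h-4}=Z_2(z)^{h-1}$, and that the
two sides are distinct polynomials. Indeed, if $H$ is not regular, their
leading coefficients differ by Claim \ref{power}. If $H$ is regular, then $Z_1$
is a monomial and $Z_2$ is not. So $z$ is one of finitely many algebraic
numbers. It determines $w=Z_1(z)^{1/(h-1)}$ and $u=(w-1)/(z-1)$. \qed

\paragraph{Proof of Lemma \ref{reduction}:} The passage to two classes comes
from Simonovits and S\'os \cite{SSind} and, for graphons, from Janson \cite{J}.
We include it for completeness. We then use the equations with $k=0,1,h-1,h$,
as is also done in \cite{WWY} for non-induced copies.

Put $\delta=\delta_H(p)$. Given weights $x_{ij}\in[0,1]$ on the pairs of an
$h$-set, let $\Psi$ be the average, over all labelings of the set by $[h]$, of
\[
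\prod_{ij\in E(H)}x_{ij}\prod_{ij\notin E(H)}(1-x_{ij}).
\]
Call $(u_1,u_2,s)\in[0,1]^3$ a {\em pattern} if for every $0\le k\le h$ we have
$\Psi=\delta$ for the weights that equal $u_1$ inside a $k$-set, $u_2$ inside its
complement, and $s$ in between. The cases $k=h$ and $k=0$ show that
$u_1,u_2\in\{p,\overline p\}$.

\medskip\noindent{\em There is a non-constant pattern.} Take a sequence of
graphs showing that $H$ is not forcing at $p$. A subsequence converges in the
cut metric to a graphon $W$ \cite{LS,BCLSV}, which is not almost everywhere
equal to $p$, nor to $\overline p$. Regard $\Psi$ as a function on $[0,1]^h$ by
using the weights $W(x_i,x_j)$. Condition (\ref{hereditary}) passes to the
limit as $\int_{S^h}\Psi=\delta|S|^h$ for every measurable $S$ (see \cite{J}).
This is because such integrals are continuous in the cut norm, uniformly in
$S$, and for a finite graph a measurable set can be replaced by a random set of
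vertices. Inclusion-exclusion then gives
$\int_{S_1\times\cdots\times S_h}\Psi=\delta\prod|S_i|$ for disjoint sets $S_i$.
By Lebesgue's differentiation theorem, $\Psi=\delta$ almost everywhere.

Sample independent uniform points of $[0,1]$, and weight their pairs by $W$.
Almost surely every $h$-set of points has $\Psi=\delta$. Suppose that the
essential range of $W$ contains some $s\notin\{p,\overline p\}$. For each
$\epsilon>0$, the pairs of weight $s\pm\epsilon$ have positive density, so they
contain arbitrarily large complete bipartite graphs. By Ramsey's theorem we
can pass to $h$ points on each side, so that the weights inside each side vary
by at most $\epsilon$. Letting $\epsilon\to0$ along a subsequence gives a
pattern $(u_1,u_2,s)$, which is non-constant.

Otherwise $W$ takes just the two values $p\ne\overline p$, each on a set of
positive measure. We use a theorem of Cutler and Mont\'agh \cite{CM} (see also
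\cite{FS}). It says that a large enough $2$-colored complete graph, in which
both colors have density at least a fixed $\epsilon>0$, has $2h$ vertices on
which one color forms either one $h$-clique or two disjoint $h$-cliques. This
is again a non-constant pattern.

\medskip\noindent{\em We have $0<s<1$.} Suppose $s=0$. The cases $k=1$ and
$k=h-1$ show that the proportion of isolated vertices of $H$ equals both
$(1-u_2)^{h-1}$ and $(1-u_1)^{h-1}$. So $u_1=u_2$, and this proportion is $i/h$
with $0<i<h$. The case $k=2$ shows that $(1-u_1)^{2h-4}$ is the proportion of
$2$-sets with $c(A)=0$, which is rational. This contradicts Claim \ref{power}.
The case $s=1$ is the same after complementation.

\medskip\noindent{\em We have $u_1=u_2$.} Suppose not. Then $0<m<N$ and
$\{u_1,u_2\}=\{p,\overline p\}$. Put
\[
t_j=\log\frac{s(1-u_j)}{u_j(1-s)},\qquad
\phi(t)=\log\Bigl(\frac1h\sum_{i=1}^he^{t(d_i-2m/h)}\Bigr).
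\]
The cases $k=1$ and $k=h-1$ can be written as
\begin{equation}\label{degrees}
\phi(t_1)=\phi(t_2)=\frac2h\log\frac{\delta}{\delta_H(s)} .
\end{equation}
If $H$ is not regular, then $\phi$ is strictly convex with minimum $\phi(0)=0$.
As $t_1\ne t_2$, they must have opposite signs. So $s$ lies strictly between $p$
and $\overline p$, whence $\delta_H(s)>\delta$. This makes (\ref{degrees})
negative, a contradiction. If $H$ is regular, then $\phi=0$, so
$s\in\{u_1,u_2\}$, say $s=u_2$. With $q=m/N$, the case $k=2$ reads
\[
q\,\frac{u_1}{u_2}+(1-q)\,\frac{1-u_1}{1-u_2}=1 .
\]
By the weighted AM--GM inequality, the left side is strictly greater than
$(\delta_H(u_1)/\delta_H(u_2))^{1/N}=1$, again a contradiction.

\medskip
So the pattern is $(u,u,s)$ with $u\in\{p,\overline p\}$, $0<s<1$ and $s\ne u$.
Put $w=(1-u)/(1-s)$ and $z=sw/u$. Then $z>0$, $z\ne1$ and $w=uz+1-u$. A labeling
in which $A\subseteq[h]$ is the first class, with $|A|=k$, has product
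$\delta z^{c(A)}w^{-k(h-k)}$. So the equations of the pattern are exactly
(\ref{system}). \qed

\bigskip

The last step can be reversed. Given a solution, take a random graph with two
equal classes, with edge probability $u$ inside them and $uz/w$ between them.
With high probability it satisfies (\ref{hereditary}) for $p=u$, and it is not
quasi-random. This lets us check the two examples from the introduction.

For the $3$-vertex path, the only equation is $w^2=(2z+z^2)/3$. As $z$ varies,
$u=(w-1)/(z-1)$ takes every value in $(1/\sqrt3,1)$ other than possibly $2/3$.
For the $4$-cycle with an isolated vertex, put $x=z^2$. The equations are
$w^4=(1+4x)/5$ and $w^6=(4x+x^2)/5$, and they are compatible exactly when
$(x-1)^2(5x^2-14x-1)=0$. The root $x=(7+3\sqrt6)/5$ gives a solution with
$u\approx0.370$.

\section{Proof of the Key Lemma}\label{SecKey}

Fix a solution $(u,z,w)$ and an $\ell$-adic valuation $v$. The equations
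(\ref{system}) give two expressions for one polynomial:
\[
C(\lambda)=\sum_{A\subseteq[h]}z^{c(A)}\lambda^{|A|}
=\sum_{k=0}^h\binom hkw^{k(h-k)}\lambda^k .
\]
These are the partition functions of the Ising model on $H$ and on the complete
graph. The first expression shows that if $z$ is $v$-adically close to $\pm1$,
then $C$ nearly has a zero of high order. We then use the second expression to
see what this says about $w$.

\begin{lemma}\label{expansion}
Let $\kappa,\lambda_0\in\{1,-1\}$ and suppose that $\sigma=v(z-\kappa)>0$. Let
$\mu$ be the number of vertices $i$ with $\kappa^{d_i}\lambda_0=-1$. Then the
coefficient of $(\lambda-\lambda_0)^j$ in $C$ has valuation at least
$(\mu-j)\sigma/2$.
\end{lemma}

\paragraph{Proof:} Write $z=\kappa(1+\epsilon)$, so that $v(\epsilon)=\sigma$.
Since $c(A)\equiv\sum_{i\in A}d_i\pmod2$, expanding $(1+\epsilon)^{c(A)}$ gives
\[
C(\lambda)=\sum_{F\subseteq E(H)}\epsilon^{|F|}
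\sum_{A}\ \prod_{i\in A}\kappa^{d_i}\lambda ,
\]
where the inner sum is over the sets $A$ that cut every edge of $F$. The inner
sum has integer coefficients. It has a factor $1+\kappa^{d_i}\lambda$ for each
vertex $i$ not covered by $F$, so it vanishes at $\lambda_0$ to order at least
$\mu-2|F|$. Hence only sets $F$ with $|F|\ge(\mu-j)/2$ contribute to the
coefficient in question. \qed

\paragraph{Proof of Lemma \ref{key}:} Put $r=\lfloor h/2\rfloor$. By Kummer's
theorem,
\[
v\left(\tbinom hi\right)\le\log_\ell h\le r\tau\qquad\mbox{for }0\le i\le h .
\]

\medskip\noindent{\em Step 1: $z$ is close to $1$, and $v(w)=0$.}
Assume first that $v(z)\ge0$. The equation for $k=1$ gives $v(hw^{h-1})\ge0$, so
$v(w)\ge-\tau$. Since $w-1=u(z-1)$, we have
\begin{equation}\label{sigma}
\sigma:=v(z-1)=v(w-1)+e\ge e-\tau>\frac34 .
\end{equation}
If instead $v(z)<0$, apply this to the solution $(1-u,1/z,w/z)$ for the
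complement. It gives $v(1/z-1)>0$, which is impossible. So (\ref{sigma}) holds.

Define a linear functional $\Lambda$ on polynomials of degree at most $h$ by
$\Lambda(x^k)=w^{k(h-k)}$, and put $M_i=\Lambda((x-1)^i)$. As $k(h-k)$ is
unchanged when $k$ is replaced by $h-k$,
\[
C(\lambda)=\Lambda\bigl((\lambda+x)^h\bigr)
=\sum_{i=0}^h\binom hiM_i(\lambda+1)^{h-i}.
\]
Lemma \ref{expansion} with $\kappa=1$, $\lambda_0=-1$ and $\mu=h$ now gives
\begin{equation}\label{moments}
v(M_i)\ge\frac{i\sigma}2-r\tau\qquad\mbox{for }0\le i\le h .
\end{equation}
In particular $v(M_r)>0$. In the sum
\[
M_r=\sum_{k=0}^r(-1)^{r-k}\binom rkw^{k(h-k)}
\]
the exponents are strictly increasing. If $v(w)>0$, the first term dominates
and $v(M_r)=0$. If $v(w)<0$, the last term dominates and $v(M_r)<0$. Hence
$v(w)=0$, and (\ref{sigma}) gives $\sigma\ge e$. This is the first assertion of
the lemma.

\medskip\noindent{\em Step 2: a first bound for $w^2-1$.}
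Put $Q=w^{-2}$ and $\nu=v(Q-1)=v(w^2-1)$, which is finite because $w>0$ and
$w\neq1$. We claim that
\begin{equation}\label{half}
\nu\ge\frac\sigma2-\tau .
\end{equation}
We may assume $\nu<\sigma/2$. Checking on monomials, we see that
\begin{equation}\label{shift}
\Lambda(xg(x))=w^{h-1}\Lambda(g(Qx))\qquad\mbox{whenever }\deg g\le h-1 .
\end{equation}
Let $g_i(x)=(x-1)^i(x-Q)^{2r-1-i}$. The binomial theorem gives
$(1-Q)^{2r-1}=\sum_i(-1)^i\binom{2r-1}ig_i(x)$, and so
\begin{equation}\label{partition}
w^{h-1}(1-Q)^{2r-1}=\sum_{i=0}^{2r-1}(-1)^i\binom{2r-1}i\Lambda(xg_i(x)).
\end{equation}
Call a polynomial {\em small} if it is a linear combination, with coefficients
of non-negative valuation, of the polynomials
\[
(Q-1)^{2r-1-j}(x-1)^j,\qquad r\le j\le2r-1 .
\]
If $g$ is small, then (\ref{moments}) and $\nu<\sigma/2$ show that both
$\Lambda(g)$ and $\Lambda(xg)=\Lambda(g)+\Lambda((x-1)g)$ have valuation at least
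\[
(r-1)\nu+\frac{r\sigma}2-r\tau .
\]
For $i\ge r$ the polynomial $g_i(x)$ is small, since $x-Q=(x-1)-(Q-1)$. For $i<r$
the polynomial
\[
g_i(Qx)=Q^{2r-1-i}\bigl(Q(x-1)+(Q-1)\bigr)^i(x-1)^{2r-1-i}
\]
is small, and we can use (\ref{shift}). So every term on the right of
(\ref{partition}) has valuation at least $(r-1)\nu+r\sigma/2-r\tau$. The left
side has valuation $(2r-1)\nu$, and (\ref{half}) follows.

\medskip\noindent{\em Step 3: a Hankel determinant.}
The assumption $\ell^e\ge5$ implies $\frac e2-\frac14\ge\frac1{\ell-1}$. So
(\ref{half}) gives $\nu>\frac1{\ell-1}$. In this range we have the standard
identity
\begin{equation}\label{lte}
v(Q^d-1)=\nu+v(d)\qquad\mbox{for every integer }d\ge1 .
\end{equation}
We evaluate $D=\det\bigl(\Lambda(x^{i+j})\bigr)_{0\le i,j\le r}$ in two ways.
First,
\[
\Lambda(x^{i+j})=w^{i(h-i)}\,w^{j(h-j)}\,Q^{ij}.
\]
So, as in the classical computation for log-normal moments, $D$ is a power of
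$w$ times the Vandermonde determinant $\prod_{0\le i<j\le r}(Q^j-Q^i)$. By
(\ref{lte}) and the bound $v(j!)\le j/(\ell-1)$,
\[
v(D)=\binom{r+1}2\nu+\sum_{j=1}^rv(j!)
\le\binom{r+1}2\left(\nu+\frac1{\ell-1}\right).
\]
Second, passing from the basis $x^i$ to the basis $(x-1)^i$ is a unitriangular
change, so $D=\det(M_{i+j})_{0\le i,j\le r}$. Applying (\ref{moments}) to each
term in the expansion of this determinant, we get
\[
v(D)\ge\binom{r+1}2(\sigma-2\tau).
\]
Hence $\nu\ge\sigma-\frac1{\ell-1}-2\tau$. Finally, substitute
$\nu=v(w-1)+v(w+1)$ and $\sigma=v(w-1)+e$. The term $v(w-1)$ cancels, leaving
\[
v(w+1)\ge e-\frac1{\ell-1}-2\tau ,
\]
which is the second assertion. \qed

\paragraph{Proof of Lemma \ref{minusone}:} Suppose that
$\sigma=v(z+1)>4v(h)/(h-2)$. Apply Lemma \ref{expansion} with $\kappa=-1$,
choosing $\lambda_0\in\{1,-1\}$ so that $\mu\ge h/2$. The cases $j=0$ and $j=1$
give
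\begin{equation}\label{doubleroot}
v(C(\lambda_0))>0\qquad\mbox{and}\qquad v\bigl(C'(\lambda_0)/h\bigr)>0 .
\end{equation}
Put $c_k=w^{k(h-k)}$, so that
$C'(\lambda)/h=\sum_{k=0}^{h-1}\binom{h-1}kc_{k+1}\lambda^k$.

We now work in an algebraic closure of the residue field of $v$, which has odd
characteristic. There $w^2=z=-1$, and so
\[
c_{k+2}=w^{2h-4k-4}c_k=(-1)^hc_k .
\]
Choose $\xi$ with $\xi^2=(-1)^h$. Then $c_k=\gamma\xi^k+\gamma'(-\xi)^k$, where
$\gamma+\gamma'=1$ and $(\gamma-\gamma')\xi=w^{h-1}$. Thus
$(\gamma-\gamma')^2=-1\ne1$, so neither $\gamma$ nor $\gamma'$ is zero. Put
\[
T=\gamma(1+\xi\lambda_0)^{h-1},\qquad T'=\gamma'(1-\xi\lambda_0)^{h-1}.
\]
The two statements in (\ref{doubleroot}) become
\[
(1+\xi\lambda_0)T+(1-\xi\lambda_0)T'=0\qquad\mbox{and}\qquad \xi(T-T')=0 .
\]
Hence $T=T'$ and $2T=0$. This gives $1+\xi\lambda_0=1-\xi\lambda_0=0$, which is
impossible in odd characteristic. \qed

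\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, {\em Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{BCLSV} C. Borgs, J. T. Chayes, L. Lov\'asz, V. T. S\'os and
K. Vesztergombi, Convergent sequences of dense graphs I, Adv. Math. 219 (2008).

\bibitem{BLSS} M. Buci\'c, E. Long, A. Shapira and B. Sudakov, Tournament
quasirandomness from local counting, Combinatorica 41 (2021).

\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random
graphs, Combinatorica 9 (1989).

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hereditary quasirandomness
without regularity, Math. Proc. Cambridge Philos. Soc. 164 (2018).

\bibitem{CM} J. Cutler and B. Mont\'agh, Unavoidable subgraphs of colored
graphs, Discrete Math. 308 (2008).

\bibitem{FS} J. Fox and B. Sudakov, Unavoidable patterns, J. Combin. Theory
Ser. A 115 (2008).

\bibitem{J} S. Janson, Quasi-random graphs and graph limits, European J.
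Combin. 32 (2011).

\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences,
J. Combin. Theory Ser. B 96 (2006).

\bibitem{SY} A. Shapira and R. Yuster, The effect of induced subgraphs on
quasi-randomness, Random Structures Algorithms 36 (2010).

\bibitem{SSnind} M. Simonovits and V. T. S\'os, Hereditarily extended
properties, quasi-random graphs and not necessarily induced subgraphs,
Combinatorica 17 (1997).

\bibitem{SSind} M. Simonovits and V. T. S\'os, Hereditary extended properties,
quasi-random graphs and induced subgraphs, Combin. Probab. Comput. 12 (2003).

\bibitem{T} A. Thomason, Pseudo-random graphs, Ann. Discrete Math. 33 (1987).

\bibitem{WWY} G. Wang, L. Wang and J. Yue, Quasirandomness from balanced and
repeated subgraph counts, arXiv:2610.28124 (2026).

\bibitem{Y} J. Yue, Linear hereditary quasirandomness, arXiv:2610.39317 (2026).

\end{thebibliography}

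\end{document}
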